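\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonnegative entire solutions]{Nonnegative entire solutions of $k$-Hessian equations and a sharp rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $5\le k\le n-3$ we construct smooth admissible entire solutions of $\sigma_k(D^2u)=1$ in $\R^n$ which are nonnegative and are not polynomials. Thus the Liouville problem for solutions bounded from below has a negative answer. In high dimensions the examples are almost semiconvex: $u\le C(1+|x|)^{2+\eps}$ and $D^2u\ge -C(1+|x|)^{\eps}I$. We also determine exactly when rigidity holds. For every $2\le k\le n-1$, an admissible entire solution bounded from below is quadratic if and only if it grows at least quadratically outside an $\mathcal H^{n-k}$-null set of directions.

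{\em Mathematical Subject Classification (2020):} Primary 35J60, Secondary 35B08, 35B53.

{\em Keywords:} Hessian equations, entire solutions, rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $2\le k\le n-1$. This paper is concerned with smooth entire solutions of the $k$-Hessian equation
\begin{equation}\label{Eq}
\sigma_k(D^2u)=1\quad\text{in }\R^n,
\end{equation}
where $\sigma_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. A solution is admissible if these eigenvalues lie in the G\aa rding cone $\Gamma_k$ (see \eqref{cone}).

The two extreme equations are rigid. For $k=1$, a solution bounded from below is quadratic by Liouville's theorem. For $k=n$, every admissible solution is quadratic by the J\"orgens--Calabi--Pogorelov theorem. In between, Warren \cite{Warren} found non-polynomial admissible solutions for $n\ge 2k-1$, but they are unbounded from below. The following question goes back to Chang--Yuan \cite{CY} and is recorded in this form in \cite{LRW,Tu}.

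\begin{problem}\label{prob}
Must an admissible entire solution of \eqref{Eq} which has a lower bound be a quadratic polynomial?
\end{problem}

The lower bound may be put on $D^2u$ or on $u$. Chang and Yuan themselves conjectured rigidity under semiconvexity, $D^2u\ge -KI$. This was proved for $k=2$ by Shankar--Yuan \cite{SY22}, and Zhou--Zhu \cite{ZZ} recently treated convex solutions for all $k$. The results under a lower bound on $u$ assume the quadratic growth condition
\begin{equation}\label{growth}
u(x)\ge c|x|^2-b,\qquad c>0.
\end{equation}
Under \eqref{growth}, rigidity was obtained for convex solutions by Bao--Chen--Guan--Ji \cite{BCGJ}, for $(k+1)$-convex solutions by Li--Ren--Wang \cite{LRW}, and for semiconvex solutions by Zhang \cite{Zhang}. The extra convexity was removed by Tu \cite{Tu} for $k=n-1$, by B.~Wang \cite{BW} for $2k>n$, and by Hu--Jiao \cite{HJ} for all $k$. It remained to decide whether one can take $c=0$ in \eqref{growth}, as one can for $k=1$ and $k=n$. Our main result shows that one cannot.

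\begin{theorem}\label{main-1}
Let $5\le k\le n-3$. Then \eqref{Eq} has a smooth admissible solution $u\ge0$ of polynomial growth which is not a polynomial. This solution is bounded on the union of two linear subspaces $P_1,P_2$ of dimension $n-k+1$, and it satisfies \eqref{growth} on every closed cone which meets $P_1\cup P_2$ only at the origin.
\end{theorem}

The first case is $\sigma_5(D^2u)=1$ in $\R^8$. In high dimensions the examples come arbitrarily close to being semiconvex.

\begin{theorem}\label{main-2}
For every $\eps>0$ there is $k_0$ such that, for $k\ge k_0$ and $n\ge 2k-2$, equation \eqref{Eq} has a smooth admissible non-polynomial solution with
$$0\le u\le C(1+|x|)^{2+\eps},\qquad D^2u\ge -C(1+|x|)^{\eps}I.$$
\end{theorem}

In view of Theorem \ref{main-1}, one wants to know how much of \eqref{growth} is needed. For $u$ bounded from below, the directions in which quadratic growth fails form the compact set
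$$E(u)=\Big\{\omega\in S^{n-1}:\ \frac{u(x_i)}{|x_i|^2}\to0\ \text{ for some } x_i\to\infty \text{ with } \frac{x_i}{|x_i|}\to\omega\Big\}.$$
Condition \eqref{growth} says that $E(u)$ is empty.

\begin{theorem}\label{main-3}
Let $2\le k\le n-1$, and let $u$ be an admissible solution of \eqref{Eq} which is bounded from below. Then $u$ is a quadratic polynomial if and only if $\mathcal H^{n-k}(E(u))=0$.
\end{theorem}

In Theorem \ref{main-1}, $E(u)$ is a union of two great spheres of dimension $n-k$. So in Theorem \ref{main-3} zero measure cannot be replaced by finite measure.

The examples are modelled at infinity on a homogeneous solution of the degenerate equation which vanishes on two orthogonal planes. For $x=(x',x'')\in\R^m\times\R^m$ write $s=|x'|$, $t=|x''|$, and let $Z=\{st=0\}$.

\begin{lemma}\label{key}
Let $m=4$, or let $m$ be sufficiently large. There are $\beta=\beta_m\ge2+\frac2{m-3}$ and a continuous function $H=H(s,t)$ on $\R^{2m}$, homogeneous of degree $\beta$ and smooth outside $Z$, with the following properties.
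\begin{enumerate}
\item[(a)] $H=0$ on $Z$, and $H\ge c(st)^{\beta/2}$.
\item[(b)] $\sigma_{m+1}(D^2H)=0$ outside $Z$.
\item[(c)] Outside $Z$, for $0<\tau\le1$, the matrix $M=D^2H+\tau H^{-1}DH\otimes DH$ lies in $\Gamma_{m+1}$, and for $i\ge1$
$$\sigma_{m+1}(M)\ge c\tau H^{(m+1)(1-\frac2\beta)},\qquad
\frac{|\sigma_{m+1+i}(M)|}{\sigma_{m+1}(M)}\le \frac C\tau H^{i(1-\frac2\beta)}.$$
\end{enumerate}
Here $c,C>0$ depend only on $m$. Moreover $\beta_m\to2$ as $m\to\infty$.
\end{lemma}

\begin{remark}
Trapping a solution between $O(m)\times O(m)$-invariant barriers is the strategy of Bombieri--De Giorgi--Giusti \cite{BDG}. An extra difficulty here is that \eqref{Eq} has no pure interior $C^2$ estimate for $k\ge3$. Near the two planes we use the Pogorelov estimate of Chou--Wang \cite{CW}. Elsewhere we use an estimate for solutions whose $k$-th eigenvalue is pinched. It combines Zhang's concavity inequality \cite{Zhang} with the Legendre--Lewy transform, following the approach of Shankar--Yuan \cite{SY20,SY22} for $k=2$. The proof of Theorem \ref{main-3} uses the distance barrier of \cite{HJ}.
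\end{remark}

\begin{remark}
We do not settle the semiconvex form of Problem \ref{prob} for $k\ge3$. Theorem \ref{main-2} shows only that its hypothesis cannot be relaxed by any fixed power of $|x|$ in all dimensions. Nor do we decide whether $u\ge0$ alone implies rigidity when $k\le4$ or $k\ge n-2$.
\end{remark}

Section 2 collects known results. Lemma \ref{key} is proved in Section 3 and is used in Section 4 to build a subsolution. Section 5 contains the interior estimate. Theorems \ref{main-1} and \ref{main-2} are proved in Section 6, and Theorem \ref{main-3} in Section 7.

\section{Preliminaries}

We set $\sigma_0=1$, and $\sigma_l=0$ when $l$ exceeds the number of variables. Let
\begin{equation}\label{cone}
\Gamma_k=\{\lambda\in\R^n:\ \sigma_l(\lambda)>0\ \text{ for }1\le l\le k\}.
\end{equation}
We write $M\in\Gamma_k$ if the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of the symmetric matrix $M$ lie in $\Gamma_k$. Put $F^{ij}=\partial\sigma_k/\partial M_{ij}$. At a diagonal matrix $F^{ii}=\sigma_{k-1}(\lambda|i)$, and we put $F^{pp,qq}=\sigma_{k-2}(\lambda|pq)$ for $p\ne q$. The notation $f\asymp g$ means $cg\le f\le Cg$. The following facts are standard; see \cite{CNS,Wang}.

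\begin{proposition}\label{alg}
Let $M\in\Gamma_k$.
\begin{enumerate}
\item $\Gamma_k$ is an open convex cone, and it is a component of $\{\sigma_k>0\}$. If $M'\in\overline\Gamma_k$, for instance if $M'\ge0$, then $M+M'\in\Gamma_k$ and $\sigma_k(M+M')\ge\sigma_k(M)$.
\item The restriction of $M$ to a subspace of codimension $l<k$ lies in $\Gamma_{k-l}$. In particular $M$ has positive trace on every subspace of dimension $n-k+1$.
\item $0<F^{11}\le\dots\le F^{nn}$, $\ F^{ii}=F^{11}+(\lambda_1-\lambda_i)\sigma_{k-2}(\lambda|1i)$ for $i>1$, and
$$\sum_iF^{ii}=(n-k+1)\sigma_{k-1},\qquad \sum_iF^{ii}\lambda_i^2=\sigma_1\sigma_k-(k+1)\sigma_{k+1}.$$
\item Newton's inequality $\sigma_{l-1}\sigma_{l+1}\le\frac l{l+1}\sigma_l^2$ holds for all real vectors.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pde}
The equation $\sigma_k(D^2u)=1$ has the following properties.
\begin{enumerate}
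\item On a smooth bounded uniformly convex domain, the Dirichlet problem with smooth data has a unique admissible solution, smooth up to the boundary.
\item An admissible solution in $B_r$ satisfies $|Du(0)|\le C(n,k,r,\sup|u|)$.
\item Let $u$ be a smooth admissible solution on the closure of a bounded open set $\Omega$. Let $w$ be smooth, with $D^2w\in\overline\Gamma_k$ and $w>u$ in $\Omega$, and $w=u$ on $\partial\Omega$. Then $(w-u)^4|D^2u|\le C$, where $C$ depends only on $n$, $k$ and the $C^1(\Omega)$ norms of $u$ and $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite{CNS} for (1), and \cite{CW} or \cite[Section 4]{Wang} for (2) and (3).
\end{proof}

\begin{lemma}[{\cite[Lemma 1.1]{Zhang}}]\label{zhang}
For $T>0$ there are $\delta_0,C_1>0$, depending only on $n,k,T$, with the following property. If $\lambda\in\Gamma_k$, $\sigma_k(\lambda)=1$, $\lambda_n>-T$, $\lambda_1\ge C_1$ and $\sum_iF^{ii}\xi_i=0$, then
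$$-\sum_{p\ne q}F^{pp,qq}\xi_p\xi_q+2\sum_{p>1}\frac{F^{pp}\xi_p^2}{\lambda_1+T+1}\ge(1+\delta_0)\frac{F^{11}\xi_1^2}{\lambda_1}.$$
\end{lemma}

The last result is needed only for Theorem \ref{main-3}.

\begin{lemma}[{\cite[Lemma 2.1]{HJ}}]\label{hj}
There is $\alpha=\alpha(n,k)\in(0,1)$ with the following property. Let $\Omega$ be a smooth bounded domain whose boundary has principal curvatures in $\Gamma_{k-1}$, and let $v=-\operatorname{dist}(\cdot,\partial\Omega)^\alpha$. Then the mollifications $v_\eps$ of $v$ satisfy
$$D^2v_\eps\in\overline\Gamma_k,\qquad \Delta v_\eps\ge\alpha(1-\alpha)(\operatorname{diam}\Omega)^{\alpha-2}$$
wherever they are defined in $\Omega$.
\end{lemma}

\section{A homogeneous solution of the degenerate equation}

In this section we prove Lemma \ref{key} by shooting in the degree $\beta$.

\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
\emph{Step 1. Reduction to an ODE.}
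Let $\beta\ge2$, $\gamma=\beta-1$ and $\xi=\log(t/s)$. We look for $H$ in the form
\begin{equation}\label{ansatz}
H=s^\beta\exp\Big(\beta\int_0^\xi\theta\Big),\qquad 0<\theta(\xi)<1.
\end{equation}
Define $\omega$ by $\theta'=\theta(1-\theta)(1-\omega)$, and put
$$a=\frac{1-\theta}{s^2},\quad b=\frac\theta{t^2},\quad P=(1-\theta)a+\theta b,\quad Q=\theta a+(1-\theta)b.$$
Differentiation gives $D^2H=\beta H\,\mathcal M(\gamma,\omega)$, where
$$\mathcal M(\gamma,\omega)=aI_{m-1}\oplus bI_{m-1}\oplus\big(\gamma\, v\otimes v-\omega\,\theta(1-\theta)\,w\otimes w\big).$$
The last block acts on the two radial directions, with $v=(\frac{1-\theta}s,\frac\theta t)=\frac{DH}{\beta H}$ and $w=(\frac1s,-\frac1t)$. Its trace is $\gamma P-\omega Q$ and its determinant is $-\gamma\omega ab$. Define $e_l$ by
$$\sum_le_l\zeta^l=\big((1+a\zeta)(1+b\zeta)\big)^{m-1}.$$
Then
\begin{equation}\label{sig}
\sigma_l(\mathcal M)=e_l+(\gamma P-\omega Q)e_{l-1}-\gamma\omega ab\,e_{l-2}.
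\end{equation}
So (b) is equivalent to
\begin{equation}\label{Om}
\omega=\Omega:=\frac{e_{m+1}+\gamma Pe_m}{Qe_m+\gamma ab\,e_{m-1}}>0.
\end{equation}

The quotient $\Omega$ depends only on $\theta$, $\gamma$ and $\rho=b/a$. For $a=1$ we have $e_{m-1}=1+O(\rho)$, $e_m=(m-1)\rho+O(\rho^2)$ and $e_{m+1}=O(\rho^2)$. Cancelling $\gamma\rho$ in \eqref{Om}, we see that $\Omega$ is a smooth function of $(\theta,\rho,1/\gamma)\in[0,1]^3$. Evaluating it at $\rho=0$ gives
\begin{equation}\label{asym}
|1-\Omega-\kappa(\theta-\theta_*)|\le C_0\rho\qquad(0\le\rho\le1),
\end{equation}
where $C_0$ depends only on $m$, and
$$\theta_*=\frac{(m-2)(\beta-1)}{(m-1)\beta},\qquad \kappa=\frac{(m-1)\beta}{(m-1)\theta+\gamma}\ge1.$$

With $\alpha=\theta/(1-\theta)$ we have $\rho=\alpha e^{-2\xi}$, and we solve
\begin{equation}\label{ode}
(\log\alpha)'=1-\Omega,\qquad \alpha(0)=1.
\end{equation}
Since $(\log\rho)'=-1-\Omega$, we have $\rho\le e^{-\xi}$ for $\xi\ge0$. Thus $\Omega$ stays bounded, and the solution exists for all $\xi\ge0$. The equation is invariant under $(\xi,\theta)\mapsto(-\xi,1-\theta)$. Hence the solution is smooth on $\R$, and $H(s,t)=H(t,s)$. From now on $\xi\ge0$, that is, $s\le t$.

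Let $S_\pm$ be the set of $\beta>2$ for which $\pm(\theta(\xi)-\theta_*)>C_0e^{-\xi}$ at some $\xi\ge0$. Both sets are open. By \eqref{asym}, such an inequality persists for larger $\xi$, and $\pm(\log\alpha)'$ is then bounded below by a positive constant. So $\theta\to1$ if $\beta\in S_+$, and $\theta\to0$ if $\beta\in S_-$. In particular $S_+\cap S_-=\emptyset$. For all other $\beta$,
\begin{equation}\label{conv}
|\theta(\xi)-\theta_*|\le C_0e^{-\xi}\quad\text{for all }\xi\ge0.
\end{equation}

\emph{Step 2. The number $\beta_0=2+\frac2{m-3}$ is not in $S_-$.}
Differentiate the generating function of the $e_l$, multiply by $(1+a\zeta)(1+b\zeta)$, and compare the coefficients of $\zeta^m$. This gives
\begin{equation}\label{rec}
(m+1)e_{m+1}+(a+b)e_m=(m-1)ab\,e_{m-1}.
\end{equation}
Hence $Y:=\frac{(a+b)e_m}{2ab\,e_{m-1}}$ satisfies $0<Y<\frac{m-1}2$. By \eqref{Om} and \eqref{rec},
\begin{equation}\label{half}
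(Y+\gamma)(\Omega-1)=(\beta-2)(Y-1)-\frac{2(Y+1)}{m+1}\qquad\text{when }\theta=\tfrac12.
\end{equation}
For $\beta=\beta_0$ the right side equals $\frac{4(2Y-m+1)}{(m-3)(m+1)}<0$. So $\theta\ge\frac12$ for all $\xi\ge0$, and $\beta_0\notin S_-$. Note that $\theta_*=\frac12$ at $\beta=\beta_0$, and that $\theta_*$ increases with $\beta$.

\emph{Step 3. If $m=4$, all large $\beta$ are in $S_-$.}
We claim that $\alpha(2+\rho)\le3$ for $\xi\ge0$. Equality holds at $\xi=0$, and
$$\big(\log(\alpha(2+\rho))\big)'=\frac{2\,(1-(1+\rho)\Omega)}{2+\rho}.$$
So it suffices to check that $(1+\rho)\Omega>1$ on the compact arc $\alpha=3/(2+\rho)$, $0\le\rho\le1$. By continuity it is enough to do this for $1/\gamma=0$. Taking $a=1$, we have on the arc
$$e_4=3\rho(1+3\rho+\rho^2),\quad e_3=(1+\rho)(1+8\rho+\rho^2),\quad P=\frac{2+4\rho}{5+\rho}.$$
Thus
$$(1+\rho)\Omega=\frac{3(2+4\rho)(1+3\rho+\rho^2)}{(5+\rho)(1+8\rho+\rho^2)}.$$
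The numerator minus the denominator is
$$1-11\rho+29\rho^2+11\rho^3=\Big(1-\frac{17}3\rho\Big)^2+\frac\rho9\,(3-28\rho+99\rho^2)>0.$$
This proves the claim, so $\theta\le\frac35$. Since $\theta_*\to\frac23$ as $\beta\to\infty$, both $\beta\in S_+$ and \eqref{conv} are excluded for large $\beta$.

\emph{Step 4. Any fixed $\beta>2$ is in $S_-$ when $m$ is large.}
Put
$$W=\frac{a+b}{2\sqrt{ab}},\qquad r=\frac{e_m}{\sqrt{ab}\,e_{m-1}},\qquad\text{so that } Y=Wr.$$
The symmetry of the generating function gives $e_m=ab\,e_{m-2}$, so $r\le1$ by Newton's inequality. Newton's inequality and \eqref{rec} also give
$$r\ge r^2\ge\frac{e_{m+1}}{ab\,e_{m-1}}=\frac{m-1-2Wr}{m+1}.$$
Therefore
\begin{equation}\label{r}
\frac{m-1}{m+1+2W}\le r\le1.
\end{equation}
It follows that, as $m\to\infty$, locally uniformly in $\theta\in(0,1)$ and $\xi$,
$$\Omega\to\Omega_\infty=\frac{\sqrt{ab}+\gamma P}{Q+\gamma\sqrt{ab}}.$$
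At $\theta=\frac12$ we have $W=\cosh\xi$ and $\Omega_\infty=\frac{1+\gamma W}{W+\gamma}$, which exceeds $1$ for $\xi>0$. Fix $\xi_1>0$ so that \eqref{ode}, with $\Omega_\infty$ in place of $\Omega$, is solvable on $[0,\xi_1]$. Its solution has $\theta(\xi_1)<\frac12$. By continuous dependence, the same holds for \eqref{ode} when $m$ is large.

If $\theta=\frac12$ and $\xi\ge\xi_1$, then \eqref{r} gives $Y\ge\frac{(m-1)\cosh\xi_1}{m+1+2\cosh\xi_1}$, and this bound tends to $\cosh\xi_1>1$. So for large $m$ the right side of \eqref{half} is positive at all such points. Hence $\theta<\frac12<\theta_*$ for all $\xi\ge\xi_1$, and $\beta\in S_-$.

\emph{Step 5. Conclusion.}
Let $\beta=\inf\big(S_-\cap[\beta_0,\infty)\big)$. By Steps 3 and 4 it is finite, and it tends to $2$ as $m\to\infty$. By Step 2, and since $S_\pm$ are open and disjoint, $\beta\notin S_+\cup S_-$. So \eqref{conv} holds with $\frac12\le\theta_*<1$. Thus
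$$H\asymp s^{\beta(1-\theta_*)}t^{\beta\theta_*}\qquad(s\le t),$$
which proves (a). Property (b) holds by construction.

For (c), note that $M=\beta H\,\mathcal M_\tau$ with $\mathcal M_\tau=\mathcal M(\gamma+\tau\beta,\Omega)$. By \eqref{sig} and \eqref{Om},
$$\sigma_{m+1}(\mathcal M_\tau)=\tau\beta\,\frac{PQe_m^2-ab\,e_{m-1}e_{m+1}}{Qe_m+\gamma ab\,e_{m-1}}.$$
Since $PQ\ge ab$, Newton's inequality shows that the numerator is at least $PQe_m^2/(m+1)$. The function $\theta$ stays in a compact subset of $(0,1)$, and $b\le a$. So $P\asymp Q\asymp a\asymp s^{-2}$, $b\asymp t^{-2}$, and $e_l\asymp a^{m-1}b^{l-m+1}$ for $m-1\le l\le2m-2$. Using \eqref{sig} again, we get
$$\sigma_{m+1}(\mathcal M_\tau)\ge c\tau a^mb,\qquad |\sigma_{m+1+i}(\mathcal M_\tau)|\le Ca^mb^{i+1}.$$
By (a), $a^mb\ge(ab)^{(m+1)/2}\ge cH^{-2(m+1)/\beta}$. Also $b\le CH^{-2/\beta}$, because $H\le Ct^\beta$. This gives both inequalities in (c).

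Finally, $\mathcal M(\gamma+\tau\beta,0)$ is nonnegative of rank $2m-1$, so it lies in $\Gamma_{m+1}$. The function $\sigma_{m+1}(\mathcal M(\gamma+\tau\beta,\omega))$ is affine in $\omega$, and is positive at $\omega=0$ and $\omega=\Omega$. Hence $\mathcal M_\tau\in\Gamma_{m+1}$ by Proposition \ref{alg}(1).
\end{proof}

\section{A subsolution which is bounded on two planes}

Fix $m$, $\beta$ and $H$ as in Lemma \ref{key}, and put
$$\psi(x)=(1+|x|^2)^{-1/2},\qquad p=1-1/\beta.$$
We first treat a neighborhood of $Z$, where $H$ degenerates.

\begin{lemma}\label{core}
There are $\eta\in(0,\frac12)$ and $\eps_0\in(0,\sqrt\eta)$ such that $V_0=(s^2t^2-\eta)\psi$ satisfies, on $\{st\le\eps_0\}$ and for $i\ge1$,
$$D^2V_0\in\Gamma_{m+1},\quad \sigma_{m+1}(D^2V_0)\ge c,\quad |\sigma_{m+1+i}(D^2V_0)|\le C\sigma_{m+1}(D^2V_0).$$
\end{lemma}

\begin{proof}
We may assume $s\le t$. We have $-D^2\psi=\psi^3(I-3\psi^2x\otimes x)$. So at $s=0$ the eigenvalues of $D^2V_0/(\eta\psi^3)$ are
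$$1+\frac{2t^2}{\eta\psi^2}\ \ (m\text{ times}),\qquad 1\ \ (m-1\text{ times}),\qquad 1-3t^2\psi^2>-2.$$
For $t\le\frac12$ they are all positive. For $t\ge\frac12$ the first $m$ exceed $1/(2\eta)$, while the last $m$ are bounded and have sum at least $m-3\ge1$. So we can fix $\eta$ so small that $D^2V_0\in\Gamma_{m+1}$ on $Z$.

Now let $t\to\infty$ with $s\le\eps_0/t$ and $\eps_0\le1$. Then
\begin{gather*}
D^2_{x'}V_0=2t\,(I+o(1)),\qquad D_{x'}D_{x''}V_0=O(\eps_0t^{-1}+t^{-3}),\\
D^2_{x''}V_0=t^{-3}\big(\eta(I-3t^{-2}x''\otimes x'')+O(\eps_0^2)+o(1)\big).
\end{gather*}
The spectra of the two diagonal blocks are at distance at least $t$. So the off-diagonal block moves the eigenvalues by at most $C|D_{x'}D_{x''}V_0|^2/t$. Hence $m$ eigenvalues of $D^2V_0$ equal $2t(1+o(1))$, and the other $m$ are
$$t^{-3}\big(\eta\,(1,\dots,1,-2)+O(\eps_0^2)+o(1)\big).$$
Thus there is $t_0$ such that, for all small $\eps_0$ and $t\ge t_0$,
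$$\sigma_l\asymp t^l\ \ (l\le m),\qquad \sigma_{m+1}\asymp t^{m-3},\qquad |\sigma_{m+1+i}|\le Ct^{m-3-3i}.$$
This proves the lemma for $t\ge t_0$. For $t\le t_0$ it follows by continuity from the first paragraph, after decreasing $\eps_0$.
\end{proof}

Multiply $H$ by a constant so that $\{H\le1\}\subset\{st<\eps_0\}$. This is possible by Lemma \ref{key}(a). The function $\chi(h)=2h-(1+h)^p$ satisfies $1\le\chi'\le2$ and $h-1\le\chi\le2h-1$ for $h\ge0$. Define
$$V=\max\{V_0,\chi(H)\}\ \text{ on }\{st<\eps_0\},\qquad V=\chi(H)\ \text{ elsewhere}.$$
On $\{st<\eps_0\}$ we have $-\frac12<-\eta\psi\le V_0<0$. Hence $V=\chi(H)$ where $H>1$, and $V=V_0>\chi(H)$ where $H\le\frac14$. So $V$ is continuous, and
\begin{equation}\label{Vb}
\max\{H-1,-\psi\}\le V\le2H.
\end{equation}

At each point, $V$ is touched from below by a smooth function $W$, equal to $V_0$ or $\chi(H)$, and at that point
\begin{equation}\label{W}
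D^2W\in\Gamma_{m+1},\quad \sigma_{m+1}(D^2W)\ge c,\quad \frac{|\sigma_{m+1+i}(D^2W)|}{\sigma_{m+1}(D^2W)}\le C(2+V)^{ip}
\end{equation}
for $i\ge1$. For $W=V_0$ this is Lemma \ref{core}. For $W=\chi(H)$ we have $H>\frac14$, and we apply Lemma \ref{key}(c) with $\tau=H\chi''/\chi'\le1$. Here $\tau\asymp H^{-1/\beta}$, $(m+1)(1-\frac2\beta)\ge\frac{m+1}{m-2}>\frac1\beta$, and $1+H\le2+V$.

To reach larger $k$ we add $j$ variables $z$, in which the subsolution is strongly convex.

\begin{proposition}\label{sub}
Let $j\ge0$, $n=2m+j$ and $k=m+1+j$. There are a constant $A\ge1$, a smooth radial function $\varphi\ge0$ on $\R^j$ of polynomial growth with $D^2\varphi\ge2I$, and a continuous function $U\ge0$ on $\R^{2m}\times\R^j$, such that
\begin{equation}\label{Ub}
\max\{A^{-1}H(x)-2A,\ -A\psi(x)\}\le U(x,z)-\varphi(z)\le2AH(x).
\end{equation}
Moreover, at every point $U$ is touched from below by a smooth function whose Hessian at that point lies in $\Gamma_k$ and has $\sigma_k\ge2$.
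\end{proposition}

When $j=0$ the variable $z$ is absent and $\varphi$ is a constant.

\begin{proof}
Fix an integer $q>\beta$, so that $p'=p+1/q<1$. For $h\ge-1$ let
$$w=2+h+|z|^{2q},\qquad \Theta(h,z)=w^p|z|^2.$$
Since $2qp\ge1$, the function $w^p$ is convex and radially increasing in $z$. Hence $D_z^2\Theta\ge2w^pI$. Using $|z|^2\le w^{1/q}$ we also find
$$0\le\Theta_h\le1,\qquad |\Theta_{hh}|+w^{-p}|D_z\Theta_h|^2\le Cw^{p'-2}\le C(2+h)^{p'-2}.$$
Therefore, for a large constant $B\ge1$, the nonnegative function
$$\Phi=\Theta+B\big(2(2+h)-(2+h)^{p'}\big)$$
satisfies $B\le\Phi_h\le3B$ and $D^2_{(h,z)}\Phi\ge0\oplus(2+h)^pI_j$.

Let $L\ge1$. The function $\Phi(V(x),Lz)$ is touched from below by $\Phi(W(x),Lz)$, with $W$ as in \eqref{W}. The Hessian of the latter at the contact point is at least
$$\Phi_h\,\big(D^2W\oplus\Lambda_0I_j\big),\qquad \Lambda_0=\frac{L^2(2+V)^p}{3B}.$$
If $L$ is large, then \eqref{W} gives, for all $\Lambda\ge\Lambda_0$,
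$$\sigma_k(D^2W\oplus\Lambda I_j)=\sum_{i=0}^j\binom ji\Lambda^{j-i}\sigma_{m+1+i}(D^2W)\ge\frac12\Lambda^j\sigma_{m+1}(D^2W)\ge c.$$
The matrix $D^2W\oplus\Lambda I_j$ lies in $\Gamma_k$ for $\Lambda$ near infinity, because $D^2W\in\Gamma_{m+1}$. By connectedness it does so for $\Lambda=\Lambda_0$.

Now take $U=C\Phi(V(x),Lz)$ and $\varphi=C\Phi(0,Lz)$ with $C$ large. Then \eqref{Ub} follows from \eqref{Vb} and the bounds for $\Phi_h$.
\end{proof}

\section{An interior $C^2$ estimate}

\begin{proposition}\label{int}
Let $u$ be a smooth admissible solution of $\sigma_k(D^2u)=1$ in $B_3$. Suppose that $|Du|\le K$ and $K^{-1}\le\lambda_k(D^2u)\le K$ in $B_3$. Then $|D^2u(0)|\le C(n,k,K)$.
\end{proposition}

We need an algebraic inequality.

\begin{lemma}\label{ell}
If $\lambda\in\Gamma_k$ and $1\le i\le k$, then $F^{ii}\lambda_i^2\ge c(n,k)\,\lambda_1\cdots\lambda_{k-1}\lambda_k^2$.
\end{lemma}

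\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Since $\mu=(\lambda|1)\in\Gamma_{k-1}$, the induction hypothesis gives
\begin{equation}\label{ih}
\sigma_{k-2}(\lambda|1i)\lambda_i^2\ge c\,\lambda_2\cdots\lambda_{k-1}\lambda_k^2,\qquad 2\le i\le k.
\end{equation}
We have $F^{11}=\sigma_{k-1}(\mu)$, and $-\sigma_k(\mu)<\lambda_1F^{11}$ because $\sigma_k(\lambda)>0$. So
$$\sum_{i\ge2}\sigma_{k-2}(\lambda|1i)\lambda_i^2=\sigma_1(\mu)\sigma_{k-1}(\mu)-k\sigma_k(\mu)\le(n+k)\lambda_1F^{11}.$$
With \eqref{ih}, this proves the case $i=1$. For $i\ge2$ write $F^{ii}=F^{11}+(\lambda_1-\lambda_i)\sigma_{k-2}(\lambda|1i)$. If $\lambda_i\ge\lambda_1/2$, the first term gives the result. Otherwise the second term does, by \eqref{ih}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{int}}]
Let $T=nK$ and $\Pi=\lambda_1\cdots\lambda_{k-1}$. By Proposition \ref{alg}(2), $\lambda_n>-(n-k)K$. Hence $\lambda_i+T\ge1$ for all $i$, and $|\sigma_l|\le C\Pi$ for all $l$. Lemma \ref{ell} and Proposition \ref{alg}(3) then give
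\begin{equation}\label{unif}
c\,\Pi\le F^{ii}(\lambda_i+T)^2\le C\,\Pi,\qquad 1\le i\le n.
\end{equation}

Take $\delta_0\le\frac12$ and $C_1\ge3T$ as in Lemma \ref{zhang}. We claim that
$$w=\max\{\lambda_1,C_1\}^{-\delta_0}$$
satisfies $F^{ij}w_{ij}\le0$ in the viscosity sense. This is clear where $\lambda_1\le C_1$, since $w$ is maximal there. Let a smooth function $g$ touch $\lambda_1$ from above at a point where $\lambda_1>C_1$. Assume that $D^2u$ is diagonal there, and let $\nu$ be the multiplicity of $\lambda_1$. By \cite[Lemma 5]{BCD},
$$u_{pqi}=g_i\delta_{pq}\quad(p,q\le\nu),\qquad g_{ii}\ge u_{11ii}+2\sum_{p>\nu}\frac{u_{1pi}^2}{\lambda_1-\lambda_p}.$$
Put $\xi_p=u_{pp1}$. Then $\xi_1=g_1$, and $\xi_p=g_p=0$ for $1<p\le\nu$. Differentiating the equation once and twice gives $\sum F^{pp}\xi_p=0$ and
$$\sum_iF^{ii}u_{ii11}\ge-\sum_{p\ne q}F^{pp,qq}\xi_p\xi_q+2\sum_{p>\nu}\frac{F^{pp}-F^{11}}{\lambda_1-\lambda_p}\,g_p^2.$$
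Among the terms $u_{1pi}^2$ we keep those with $i=1$ and $i=p$. By Lemma \ref{zhang}, and since $\lambda_1-\lambda_p\le\lambda_1+T\le\frac43\lambda_1$,
\begin{align*}
\sum_iF^{ii}g_{ii}&\ge-\sum_{p\ne q}F^{pp,qq}\xi_p\xi_q+2\sum_{p>\nu}\frac{F^{pp}(\xi_p^2+g_p^2)}{\lambda_1-\lambda_p}\\
&\ge(1+\delta_0)\sum_i\frac{F^{ii}g_i^2}{g}.
\end{align*}
This says $F^{ij}(g^{-\delta_0})_{ij}\le0$, and proves the claim.

Now use the coordinates $y=Du+Tx$. Since $D^2u+TI\ge I$, this map is a diffeomorphism which does not decrease distances or volumes. Thus $y(B_3)\supset B_2(y(x))$ for every $x\in B_1$. The components of $y$ satisfy $F^{ij}y_{ij}=0$. So in the new coordinates the operator $F^{ij}\partial_{ij}$ has no first order term, and its coefficient matrix has eigenvalues $F^{ii}(\lambda_i+T)^2$. By \eqref{unif} it is uniformly elliptic after division by $\Pi$. The weak Harnack inequality \cite[Theorem 4.8]{CC} gives some $p_0>0$ such that
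\begin{equation}\label{wh}
\|w\|_{L^{p_0}(B_1(y_0))}\le C\inf_{B_1(y_0)}w\qquad\text{for all }y_0\in y(B_1).
\end{equation}

Since $\lambda_1\le\Delta u$ and $\int_{B_1}\Delta u\le C$, we have $w\ge c$ on a subset of $y(B_1)$ of measure at least $|B_1|/2$. The set $y(B_1)$ is connected and lies in $B_{K+T}$. Cover it by a bounded number of balls of radius $\frac14$ with centers in $y(B_1)$. Applying \eqref{wh} along a chain of these centers gives $w\ge c$ at $y(0)$. Hence $\lambda_1(0)\le C$.
\end{proof}

\section{Nonnegative entire solutions}

\begin{proposition}\label{exist}
In the setting of Proposition \ref{sub}, equation \eqref{Eq} has a smooth admissible solution $u=u(s,t,|z|)$ with
\begin{equation}\label{ub}
U\le u\le\varphi+2AH\ \text{ in }\R^n,\qquad u<\varphi\ \text{ on }Z\times\R^j.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Approximate solutions.}
For $R\ge1$ choose a smooth $O(m)\times O(m)$-invariant function $H_R$ on $\R^{2m}$ with $H\le H_R\le H+1/R$ for $|x|\le R$. Choose $N_R\ge1$ so that
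$$G_R=2AH_R(x)+N_R(R^2-|x|^2)+\varphi(0)+\tfrac12|z|^2$$
is superharmonic for $|x|\le R$. Let
$$\Omega_R=\big\{N_R|x|^2+\varphi(z)-\varphi(0)-\tfrac12|z|^2<N_RR^2\big\}.$$
This is a smooth bounded uniformly convex domain in $\{|x|\le R\}$, and it contains any given compact set when $R$ is large. Let $u_R$ be the admissible solution of
$$\sigma_k(D^2u_R)=1\ \text{ in }\Omega_R,\qquad u_R=\varphi+2AH_R\ \text{ on }\partial\Omega_R.$$
By uniqueness $u_R$ depends only on $s,t,|z|$. We claim that
\begin{equation}\label{uR}
U\le u_R\le\varphi+2AH+\frac{2A}R,\qquad z\cdot D_zu_R\ge|z|^2.
\end{equation}

We have $U\le u_R$ on $\partial\Omega_R$. The function $U-u_R$ has no interior maximum, by the last assertion of Proposition \ref{sub} and Proposition \ref{alg}(1). This gives the first inequality.

For the second, fix $z$. The corresponding slice of $\Omega_R$ is a ball centered at $x=0$. By Proposition \ref{alg}(2), $D_x^2u_R\in\Gamma_{m+1}$, and $u_R$ is subharmonic on every $m$-plane. So the inequality, which holds on the boundary of the slice, also holds on $Z$. At an interior maximum of $u_R-2AH$ outside $Z$ we would have $D^2H\in\Gamma_{m+1}$. This contradicts Lemma \ref{key}(b).

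For the third, let $j\ge1$. Since $u_R$ is subharmonic and equals $G_R$ on $\partial\Omega_R$, we have $u_R\le G_R$. So on $\partial\Omega_R$ the vector $D(u_R-G_R)$ is a nonnegative multiple of the outer normal. Hence $\partial_{z_1}u_R-z_1\ge0$ on $\partial\Omega_R\cap\{z_1\ge0\}$. This function vanishes on $\{z_1=0\}$ and solves the linearized equation. It is therefore nonnegative on $\Omega_R\cap\{z_1\ge0\}$, and \eqref{uR} follows by symmetry.

By \eqref{uR} and Proposition \ref{pde}(2), the $u_R$ are locally uniformly Lipschitz. Along a sequence $R\to\infty$ they converge locally uniformly to a function $u$ with $U\le u\le\varphi+2AH$.

\emph{Step 2. $u<\varphi$ on $Z\times\R^j$.}
Suppose that $u(x_0,z_0)=\varphi(z_0)$ with $x_0\in Z$. On a plane of $Z$ through $x_0$, the subharmonic function $u(\cdot,z_0)$ attains its maximum, so it is constant. Thus $u(0,z_0)=\varphi(z_0)$. Let
$$f=\varphi(z)+|z-z_0|^2+\eps|x|^2.$$
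Since $H=O(|x|^\beta)$ with $\beta>2$, the function $u-f$ has a strict local maximum at $(0,z_0)$. So $u_R-f$ has local maxima converging to this point, and $\sigma_k(D^2f(0,z_0))\ge1$. As $k>j$, this is false for small $\eps$.

\emph{Step 3. Hessian bounds near a point $(x_0,z_0)$ where $u<\varphi$.}
Write $u(x_0,z_0)=\varphi(z_0)-3\eps$, and let $\ell(z)$ be the tangent function of $\varphi$ at $z_0$. By \eqref{Ub},
$$u_R-\ell\ge|z-z_0|^2-A\psi(x).$$
So the sets $\{u_R<\ell-\eps\}$ lie in a fixed compact set. Apply Proposition \ref{pde}(3) on these sets, with $w=\ell-\eps$. For large $R$ we have $w-u_R\ge\eps$ in a fixed neighborhood of $(x_0,z_0)$. Hence $|D^2u_R|\le C$ there.

\emph{Step 4. Hessian bounds near a point $(x_0,z_0)$ where $u\ge\varphi$.}
By Step 2, $x_0\notin Z$. Step 2 also shows that in a fixed neighborhood of the point, for large $R$,
$$u_R(s,t,|z|)-u_R(s,0,|z|)\ge c_1>0.$$
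Since $u_R$ is radial and subharmonic in $x''$, the function $t^{m-1}\partial_tu_R$ is nonnegative and nondecreasing in $t$. If $L$ is a local Lipschitz bound for the $u_R$, then for $0<t_1<t$
$$c_1\le Lt_1+t\,(t/t_1)^{m-1}\,\partial_tu_R(s,t,|z|).$$
Taking $t_1=c_1/(2L)$ gives $\partial_tu_R\ge c$. In the same way $\partial_su_R\ge c$.

Thus $D^2u_R$ has the eigenvalues $\partial_su_R/s$ and $\partial_tu_R/t$ in a fixed interval $[c,C]$, each with multiplicity $m-1$. By \eqref{uR}, it has at least $j-1$ further eigenvalues which are $\ge1$. Since $m\ge4$, we have $2m+j-3\ge k$, so $\lambda_k\ge c$. At most $j+2<k$ eigenvalues exceed $C$, so $\lambda_k\le C$. After rescaling, Proposition \ref{int} bounds $D^2u_R$ in a smaller neighborhood.

By Steps 3 and 4, $D^2u_R$ is locally uniformly bounded in $\R^n$. By the Evans--Krylov and Schauder estimates the convergence is smooth, and $u$ is an admissible solution.
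\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main-1}}]
Apply Proposition \ref{exist} with $m=4$ and $j=k-5$. We obtain a nonnegative solution $u$ of polynomial growth in $\R^{k+3}$. By \eqref{Ub} and \eqref{ub},
$$\varphi(0)-A\psi(x)\le u(x,0)<\varphi(0)\qquad\text{for }x\in Z.$$
So $u$ is bounded and nonconstant on each of the two $4$-planes of $Z\times\{0\}$. In particular it is not a polynomial. Moreover
$$u\ge|z|^2+A^{-1}H(x)-2A.$$
Since $\beta>2$, this gives \eqref{growth} on every closed cone which meets these planes only at the origin. If $n>k+3$, extend $u$ to be independent of the remaining variables. The equation and admissibility are preserved, and the two planes become subspaces of dimension $n-k+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main-2}}]
Take $j=0$, and let $m=k-1$ be so large that Lemma \ref{key} holds with $\beta\le2+\eps$. Proposition \ref{exist} gives a solution in $\R^{2k-2}$ with $0\le u\le C(1+|x|)^\beta$. As above, it is not a polynomial.

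Let $|x|\ge1$, and assume by symmetry that $t\ge s$. Since $t^{m-1}u_t$ is nonnegative and nondecreasing in $t$,
$$0\le2^{1-m}\,t\,u_t(s,t)\le u(s,2t)-u(s,t)\le Ct^\beta.$$
The eigenvalue $u_t/t$ has multiplicity at least $m-1$, and any $m$ eigenvalues have positive sum. Hence
$$\lambda_{\min}(D^2u)\ge-(m-1)\,u_t/t\ge-C|x|^{\beta-2}.$$
For $|x|\le1$ the Hessian is bounded. For $n>2k-2$ we extend $u$ as before.
\end{proof}

\section{A rigidity theorem for $k$-Hessian equations}

Without \eqref{growth} the sublevel sets of $u$ may be unbounded. We replace the constant comparison function in the Pogorelov estimate by the function given in the next lemma. The first half of its proof adapts Rossi's local maximum principle \cite{Rossi}. The second half is a contact set argument of Alexandrov--Bakelman--Pucci type.

\begin{lemma}\label{sep}
Let $E\subset S^{n-1}$ be nonempty and compact with $\mathcal H^{n-k}(E)=0$, and let $X=\{r\omega:0\le r\le1,\ \omega\in E\}$. Then there is a function $\phi$, smooth near $X$, with $D^2\phi\in\Gamma_k$ on $X$ and $\phi(0)>0>\max_E\phi$.
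\end{lemma}

\begin{proof}
Let $\mathcal A$ be the class of functions which are smooth near $X$ and whose Hessian lies in $\Gamma_k$ on $X$. Consider the compact set
$$Y=\{x\in X:\ \phi(x)\le\max_E\phi\ \text{ for all }\phi\in\mathcal A\}.$$
We must show that $0\notin Y$.

We first claim that a quadratic polynomial $q$ with $D^2q\in\Gamma_k$ cannot have a local maximum on $Y$ at a point $y_0\in Y\setminus E$. Suppose it does. After subtracting a small multiple of $|x-y_0|^2$ and adding a constant, we have $q(y_0)>0$ and $q<0$ on $Y\cap\partial B$. Here $B$ is a small closed ball about $y_0$ which misses $E$.

The compact set $X_0=X\cap\partial B\cap\{q\ge0\}$ misses $Y$. So there are finitely many $\phi_i\in\mathcal A$, negative on $E$, with $\max_i\phi_i>0$ on $X_0$. We include $|x|^2-2$ among them. For large $N$ the positive function $f=\sum_ie^{N\phi_i}\in\mathcal A$ satisfies $f>q$ on $X\cap\partial B$ and $f<q(y_0)$ on $E$. Replace $f$ inside $B$ by a regularized maximum of $f$ and $q$. The resulting function lies in $\mathcal A$, and it is larger at $y_0$ than on $E$. This contradicts $y_0\in Y$ and proves the claim.

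Suppose now that $0\in Y$, and consider the convex function
$$h(\zeta)=\max_{y\in Y}\big(\zeta\cdot y-\tfrac12|y|^2\big).$$
Let $\zeta\in B_{1/2}$ be a point where $h$ is twice differentiable, and put $y_0=Dh(\zeta)$ and $S=D^2h(\zeta)$. Then $y_0$ is the point of $Y$ nearest to $\zeta$. So $|y_0|<1$ and $y_0\notin E$. Given $\eps>0$, for $y\in Y$ and small $v$ we have
$$(\zeta+v)\cdot y-\tfrac12|y|^2\le h(\zeta+v)\le h(\zeta)+y_0\cdot v+\tfrac12v\cdot(S+\eps I)v.$$
Taking $v=(S+\eps I)^{-1}(y-y_0)$, we see that
$$q(y)=\zeta\cdot y-\tfrac12|y|^2+\tfrac12(y-y_0)\cdot(S+\eps I)^{-1}(y-y_0)$$
has a local maximum on $Y$ at $y_0$. If $\dim\ker S\ge k$, then $D^2q\ge-I$ has $k$ eigenvalues equal to $\eps^{-1}-1$. It then lies in $\Gamma_k$ for small $\eps$, contrary to the claim.

Hence $D^2h$ has rank at least $d=n-k+1$ almost everywhere in $B_{1/2}$. After a permutation of the coordinates, its leading $d\times d$ minor is positive on a set of positive measure. By the area formula, the image of that set under
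$$\zeta\mapsto(\partial_1h,\dots,\partial_dh,\zeta_{d+1},\dots,\zeta_n)$$
has positive measure. So the projection of $Y$ to $\R^d$ has positive measure. But $Y\subset X$, and $\mathcal H^d(X)=0$ because $\mathcal H^{d-1}(E)=0$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main-3}}]
If $u$ is quadratic and bounded from below, then $D^2u\ge0$ has rank at least $k$. The set $E(u)$ is the unit sphere of its kernel, which is $\mathcal H^{n-k}$-null.

Conversely, assume that $\mathcal H^{n-k}(E(u))=0$. We may assume $u\ge0$. Let $E$ be $E(u)$ together with one arbitrary point of $S^{n-1}$, and take $X$ and $\phi$ from Lemma \ref{sep}. Let $G$ be the intersection of $B_1$ with a small neighborhood of $X$, chosen so that $D^2\phi-\kappa I\in\Gamma_k$ on $\overline G$ for some $\kappa>0$. Put
$$u_R(x)=R^{-2}u(Rx)\ge0.$$
The compact set $\partial G\cap\{\phi\ge0\}$ misses $X$. By the definition of $E(u)$, we have $u_R\ge c>0$ on it for large $R$. Multiplying $\phi$ and $\kappa$ by a small constant, we may assume that $\phi\le1$ in $G$, and that $\phi\le u_R$ on $\partial G$ for all large $R$. All constants below are independent of $R$.

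Choose a regular value $T\in(3,4)$ of $u_R+|x|^2$, and let
$$\Omega=\{u_R+|x|^2<T\}\subset B_2.$$
By Proposition \ref{alg}(2), the principal curvatures of $\partial\Omega$ lie in $\Gamma_{k-1}$. Apply Lemma \ref{hj} on each component of $\Omega$, with $v=-\operatorname{dist}(\cdot,\partial\Omega)^\alpha$. For a large constant $K$, the Hessian of $\phi+Kv_\eps$ lies in $\Gamma_k$, and
$$\sigma_k(D^2\phi+KD^2v_\eps)\ge\sigma_k(\kappa I+KD^2v_\eps)\ge\kappa^{k-1}K\Delta v_\eps\ge2.$$
So $\phi+Kv_\eps-u_R$ has no interior maximum. On $\partial(\Omega\cap G)$ we have $\phi+Kv\le u_R$, because $u_R\ge2$ on $\partial\Omega\cap\overline B_1$. Letting $\eps\to0$, we obtain
$$\phi-u_R\le K\operatorname{dist}(\cdot,\partial\Omega)^\alpha\qquad\text{in }\Omega\cap G.$$

Let $\delta=\phi(0)/3$ and $G_R=\{x\in G:u_R<\phi-\delta\}$. This set is compactly contained in $\Omega\cap G$, and its distance from $\partial\Omega$ is at least $(\delta/K)^{1/\alpha}$. Since $0\le u_R\le4$ in $\Omega$, Proposition \ref{pde}(2) gives $|Du_R|\le C$ on $G_R$. Then Proposition \ref{pde}(3) gives
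$$(\phi-\delta-u_R)^4\,|D^2u_R|\le C\qquad\text{in }G_R.$$

Fix $x\in\R^n$ and evaluate this at $x/R$. As $R\to\infty$, the value of $\phi-\delta-u_R$ there tends to $2\delta$, while $D^2u_R(x/R)=D^2u(x)$. Hence $D^2u$ is bounded in $\R^n$. The concave equation $\sigma_k^{1/k}(D^2u)=1$ is then uniformly elliptic along $u$. The Evans--Krylov estimate gives $[D^2u]_{C^{\alpha'}(B_R)}\le CR^{-\alpha'}$ for some $\alpha'>0$. Letting $R\to\infty$ shows that $D^2u$ is constant.
\end{proof}

\end{document}
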